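\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)},topsep=0pt}

\newcommand\PK{\mathcal{P}_K}
\newcommand\MK{\mathcal{M}_K}
\newcommand\MS{\mathcal{M}_K^{*}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\sse{\subseteq}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\proj}{proj}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

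\title{Optimal criteria for relative complete reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a reductive subgroup of a connected reductive group $G$. Attenborough, Bate, Gruchot, Litterick and R\"ohrle showed that relative $G$-complete reducibility with respect to $K$ can be tested on the maximal ones among the parabolic subgroups defined by cocharacters of $K$. We determine exactly which families of such subgroups give a valid test, over any field, with $G$ possibly non-connected and $K$ possibly non-reductive. The original criterion fails for non-connected $G$, and we find its unique smallest replacement. Moreover, if the root system of $G$ is irreducible or $K$ is simple, then one successful test above each minimal parabolic overgroup of the given subgroup is enough. We also prove the analogous statement for convex subsets of irreducible spherical buildings, which strengthens results of Serre and of Parker and Tent.
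\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a reductive algebraic group over a field $k$, not necessarily connected. Let $K$ be a closed $k$-defined subgroup of $G$ and let $H$ be any subgroup of $G$. Relative complete reducibility was introduced by Bate, Martin, R\"ohrle and Tange \cite{BMRT} as an extension of Serre's notion of $G$-complete reducibility \cite{Serre}. When $k$ is algebraically closed and $K$ is reductive, it describes which tuples in $G^n$ have a closed $K$-orbit, in the tradition of \cite{Rich} and \cite{BMR}. Its definition imposes a condition on every member of a large family of parabolic subgroups. We are concerned with how few of these conditions need to be checked.

Write $Y(K)$ for the set of $k$-defined cocharacters of $K$. Each $\lambda\in Y(K)$ determines an R-parabolic subgroup $P_\lambda$ of $G$ with R-Levi subgroup $L_\lambda$ (see Section~\ref{sec:prelim}). Put $\PK=\{P_\lambda\mid\lambda\in Y(K)\}$. We call $P\in\PK$ \emph{$H$-complemented} if $P=P_\mu$ and $H\le L_\mu$ for some $\mu\in Y(K)$. For reductive $K$, this means that $H$ lies in $P$ and in a member of $\PK$ opposite to $P$. The subgroup $H$ is \emph{relatively $G$-completely reducible with respect to $K$} if all members of $\PK$ containing $H$ are $H$-complemented. These notions are always understood over $k$, as in \cite[Rem.~5.2]{ABGLR}.

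Let $\MK$ be the set of maximal proper members of $\PK$. The following theorem is due to Attenborough, Bate, Gruchot, Litterick and R\"ohrle \cite[Thms.~1.2, 5.6]{ABGLR}. For $K=G$ it goes back to Serre \cite{Serre}.

\begin{thm}
\label{thm:old}
Assume that $G$ is connected and $K$ is reductive. The following are equivalent:
\begin{enumerate}
\item $H$ is relatively $G$-completely reducible with respect to $K$.
\item All members of $\MK$ containing $H$ are $H$-complemented.
\item For some $\mu\in Y(K)$, the group $H$ lies in $L_\mu$ and is relatively $L_\mu$-irreducible with respect to $K\cap L_\mu$.
\end{enumerate}
\end{thm}

For non-connected $G$, the implication (ii) $\Rightarrow$ (i) is obtained in \cite{ABGLR} under the extra hypothesis that every member of $\PK$ is an intersection of members of $\MK$. We show that it is false in general, even for $K=G$ (Example~\ref{ex:GL3}). The right set to use turns out to be
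\[
\MS=\bigl\{\text{maximal elements of }\{P\in\PK\mid G^\circ\not\le P\}\bigr\},
\]
which equals $\MK$ if $G$ is connected.

We also show that, even for connected $G$, condition (ii) can be weakened considerably. Call $P\in\PK$ \emph{$H$-minimal} if it is minimal among the members of $\PK$ containing $H$. Then (ii) is a requirement on \emph{every} maximal member above \emph{every} $H$-minimal member. Roughly speaking, either of these two quantifiers can be made existential.

To make this precise, let $P=P_\lambda\in\PK$. Let $A_\lambda$ be the largest $k$-split torus in $K\cap Z(L_\lambda)$ and let $\Phi_\lambda$ be the set of non-zero weights of $A_\lambda$ on $\Lie G$. There is a unique finest partition of $\Phi_\lambda$ into subsets whose $\QQ$-spans form a direct sum, and we call its parts the \emph{blocks} of $P$. A member $Q\ge P$ of $\PK$ \emph{involves} a block $\Psi$ if some element of $\Psi$ is a weight of $A_\lambda$ on $\Lie R_u(Q)$. Our main result is as follows.

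\begin{thm}
\label{thm:main}
Let $G$ be a possibly non-connected reductive group over an arbitrary field $k$, let $K$ be any closed $k$-defined subgroup, and let $H$ be any subgroup of $G$. The following are equivalent:
\begin{enumerate}
\item $H$ is relatively $G$-completely reducible with respect to $K$.
\item All members of $\MS$ containing $H$ are $H$-complemented.
\item For each $H$-minimal $P$ and each block $\Psi$ of $P$, at least one member of $\MS$ which contains $P$ and involves $\Psi$ is $H$-complemented.
\end{enumerate}
If $K$ is reductive, they are also equivalent to each of the following:
\begin{enumerate}[start=4]
\item For at least one $H$-minimal $P$, all members of $\MS$ containing $P$ are $H$-complemented.
\item For some $\mu\in Y(K)$, the group $H$ lies in $L_\mu$ and is relatively $L_\mu$-irreducible with respect to $K\cap L_\mu$.
\end{enumerate}
\end{thm}

In the most important cases there is never more than one block, and (iii) takes a simple form. Root systems and simple factors are always taken over $\bar k$.

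\begin{cor}
\label{cor:simple}
Suppose that the root system of $G^\circ$ is irreducible, or that $K^\circ$ is simple. Then $H$ is relatively $G$-completely reducible with respect to $K$ if and only if each $H$-minimal $P$ with $G^\circ\not\le P$ lies in at least one $H$-complemented member of $\MS$.
\end{cor}

\begin{rems}\leavevmode
\begin{enumerate}
\item For $K=G=\GL(V)$, Corollary~\ref{cor:simple} says that a non-semisimple module has a composition series in which no proper non-zero term is a direct summand.
\item The closest earlier result of this kind is due to Parker and Tent \cite[Thm.~2]{PT}. For a convex subcomplex of an irreducible spherical building \emph{which contains a chamber}, they show that it suffices to test the vertices of one fixed type. For subgroups, this concerns the case where $K=G$ is simple and $H$ lies in a minimal parabolic $k$-subgroup. Corollary~\ref{cor:simple} places no restriction on $H$, and the type tested may vary with $P$.
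\item If $K$ is reductive and $H$ normalizes $K^\circ$, then Gruchot, Litterick and R\"ohrle \cite{GLR1}, \cite{GLR2} express relative complete reducibility in terms of the building of $K^\circ$, also for non-connected $G$. The study of non-reductive $K$ is suggested in \cite[\S 2]{GLR1}.
\item The equivalence of (i) and (v) in Theorem~\ref{thm:main} is known \cite[Prop.~3.17]{BMRT}, \cite[Prop.~5.5]{ABGLR}. Neither (iv) nor (v) implies (i) for general $K$, see Example~\ref{ex:nonred}.
\end{enumerate}
\end{rems}

We deduce Theorem~\ref{thm:main} from an exact description of the ways in which complete reducibility can fail. Let $\mathcal N(H)$ be the set of members of $\PK$ which contain $H$ and are not $H$-complemented. For $\lambda\in Y(K)$ put $\Phi_\lambda^+=\{\alpha\in\Phi_\lambda\mid\langle\alpha,\lambda\rangle>0\}$. For a non-empty union of blocks $\Psi\sse\Phi_\lambda$, put
\[
\mathcal B(\lambda,\Psi)=\{P_\mu\mid \mu\in Y(A_\lambda)\text{ is non-negative and not identically zero on }\Psi\cap\Phi_\lambda^+\}.
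\]

\begin{thm}
\label{thm:obstruction}
Let $G$ and $K$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $\mathcal N(H)\neq\emptyset$, then $\mathcal N(H)$ contains a set $\mathcal B(\lambda,\Psi)$ for which $P_\lambda$ is $H$-minimal.
\item Conversely, for every pair $(\lambda,\Psi)$ as above there is a closed subgroup $H$ such that $\mathcal N(H)=\mathcal B(\lambda,\Psi)$, the group $P_\lambda$ is $H$-minimal, and every $H$-minimal member of $\PK$ has the form $P_\mu$ with $\mu\in Y(K)$ and $L_\mu=L_\lambda$.
\end{enumerate}
\end{thm}

This classifies all criteria of the kind in Theorem~\ref{thm:old}(ii). Call $\mathcal T\sse\PK$ a \emph{test set} for a class of subgroups if $\mathcal T$ meets $\mathcal N(H)$ for every $H$ in the class with $\mathcal N(H)\ne\emptyset$. Given a $K(k)$-stable set $\mathcal L$ of R-Levi subgroups, say that $H$ has \emph{type} $\mathcal L$ if $L_\lambda\in\mathcal L$ for all $\lambda\in Y(K)$ such that $P_\lambda$ is $H$-minimal. If $K$ is reductive, then every subgroup has a type consisting of a single conjugacy class (Lemma~\ref{lem:JH}). For $K=G=\GL(V)$, this class records the dimensions of the composition factors.

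\begin{cor}
\label{cor:test}
Let $\mathcal T\sse\PK$.
\begin{enumerate}
\item $\mathcal T$ is a test set for the subgroups of type $\mathcal L$ if and only if it meets every $\mathcal B(\lambda,\Psi)$ with $L_\lambda\in\mathcal L$.
\item $\mathcal T$ is a test set for all subgroups of $G$ if and only if $\MS\sse\mathcal T$.
\end{enumerate}
In particular, conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:old} are equivalent for all $H$ if and only if $\MS\sse\MK$. This holds whenever $G^\circ$ or $K^\circ$ is semisimple.
\end{cor}

Finally, the method applies to buildings which need not come from algebraic groups. A convex subset $\Sigma$ of a spherical building is \emph{completely reducible} if each of its points has an opposite in $\Sigma$. Serre \cite[Thm.~2.2]{Serre} showed that for a convex subcomplex it is enough to test all vertices. For irreducible buildings, the next result contains both this and the theorem of Parker and Tent.

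\begin{thm}
\label{thm:building}
Let $\Sigma$ be a non-empty convex subset of an irreducible spherical building. Suppose that every closed chamber $c$ with $\dim(c\cap\Sigma)=\dim\Sigma$ contains a point of $\Sigma$ having an opposite in $\Sigma$. Then $\Sigma$ is completely reducible.

In particular, a convex subcomplex is completely reducible as soon as each of its simplices of maximal dimension has one vertex with an opposite in the subcomplex.
\end{thm}

After the preliminaries in Section~\ref{sec:prelim}, we prove Theorems~\ref{thm:main} and \ref{thm:obstruction} and their corollaries in Section~\ref{sec:proof}. In Section~\ref{sec:GL} we use them to sharpen the explicit criteria of \cite{ABGLR} for classical groups and for $G_2$. Theorem~\ref{thm:building} is proved in Section~\ref{sec:buildings}.

\section{Preliminaries}
\label{sec:prelim}

Algebraic groups are smooth and affine, and are identified with their groups of $\bar k$-points. Unless stated otherwise, cocharacters are $k$-defined, and a split torus is a $k$-split $k$-torus. Two cocharacters commute if their images do. Throughout, $G$, $K$ and $H$ are as in Theorem~\ref{thm:main}.

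For $\lambda\in Y(G)$, let $P_\lambda$ be the group of all $g\in G$ for which $\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}$ exists. Let $U_\lambda$ be the subgroup where this limit is $1$, and let $L_\lambda=P_\lambda\cap P_{-\lambda}$ be the centralizer of $\im\lambda$. Then $L_\lambda$ is reductive, $U_\lambda=R_u(P_\lambda)$ and $P_\lambda^\circ=P_\lambda\cap G^\circ$, see \cite[\S 6]{BMR}. By the last equality, all chains in $\PK$ are finite. Note also that $G^\circ\le P_\lambda$ if and only if $U_\lambda=1$, in which case $P_\lambda=L_\lambda$. A subgroup is \emph{relatively $G$-irreducible with respect to $K$} if it lies in no proper member of $\PK$.

If $M$ is a closed $k$-subgroup of $G$ normalized by $\im\lambda$, we write $P_\lambda(M)$, $L_\lambda(M)$ and $U_\lambda(M)$ for the intersections of the three groups above with $M$. We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
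\item These intersections are $k$-subgroups, $U_\lambda(M)$ is connected, and $P_\lambda(M)=U_\lambda(M)\rtimes L_\lambda(M)$ over $k$. Their Lie algebras are the sums of the weight spaces of $\lambda$ in $\Lie M$ of non-negative, zero and positive weight, respectively \cite[Prop.~2.1.8, Rem.~2.1.11]{CGP}. So a connected $M$ lies in $P_\lambda$, $L_\lambda$ or $U_\lambda$ precisely when all weights of $\lambda$ on $\Lie M$ are non-negative, zero or positive, respectively.
\item The maximal split tori of any algebraic $k$-group $M$ are $M(k)$-conjugate \cite[Thm.~C.2.3]{CGP}.
\item If $\lambda$ and $\mu$ commute, then $P_\lambda\cap P_\mu\le P_{n\lambda+\mu}\le P_\lambda$ and $L_{n\lambda+\mu}=L_\lambda\cap L_\mu$ for all large $n$. This is seen by embedding $G$ in a general linear group so that $\lambda$ and $\mu$ are diagonal, cf.\ \cite[Lem.~6.2]{BMR}.
\end{enumerate}

The first lemma is well known, cf.\ \cite[\S 2]{Edifices}.

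\begin{lem}
\label{lem:conj}
Let $M$ be a closed $k$-subgroup of $G$ and let $\lambda\in Y(M)$.
\begin{enumerate}
\item If $S$ is a split torus of $P_\lambda(M)$, then $S\le L_{u\cdot\lambda}$ for some $u\in U_\lambda(M)(k)$.
\item Every $u\in U_\lambda$ centralizes $L_\lambda\cap L_{u\cdot\lambda}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (F2) there is $g\in P_\lambda(M)(k)$ such that $S$ and $\im(g\cdot\lambda)$ lie in a common torus. Write $g=ul$ according to (F1). Then $g\cdot\lambda=u\cdot\lambda$.

(ii) If $x\in L_\lambda\cap L_{u\cdot\lambda}$, then $x$ and $u^{-1}xu$ both lie in $L_\lambda$ and have the same image in $P_\lambda/U_\lambda$. Hence they are equal.
\end{proof}

Let $\lambda\in Y(K)$. The torus $A_\lambda$ and the set $\Phi_\lambda$ depend only on $L_\lambda$, and
\[
Y(A_\lambda)=\{\mu\in Y(K)\mid L_\lambda\le L_\mu\}.
\]
The elements of $\Phi_\lambda$ are restrictions of roots, so $\Phi_\lambda=-\Phi_\lambda$. None of them vanishes on $\lambda$, since $A_\lambda$ acts trivially on $\Lie L_\lambda$. Thus $\Phi_\lambda$ is the disjoint union of $\Phi_\lambda^+$ and $-\Phi_\lambda^+$. Each block is stable under negation.

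\begin{lem}
\label{lem:above}
Let $\lambda\in Y(K)$.
\begin{enumerate}
\item If $\mu\in Y(K)$ commutes with $\lambda$ and $L_\lambda\le P_\mu$, then $\mu\in Y(A_\lambda)$. Every member of $\PK$ containing $L_\lambda$ has the form $P_\mu$ with $\mu\in Y(A_\lambda)$.
\item For $\mu\in Y(A_\lambda)$, we have $P_\lambda\le P_\mu$ if and only if $\mu$ is non-negative on $\Phi_\lambda^+$. In this case $U_\mu\le U_\lambda$.
\item For each $\alpha\in\Phi_\lambda$ there is $\mu\in Y(A_\lambda)$ with $P_\lambda\le P_\mu$, $P_\mu\in\MS$ and $\langle\alpha,\mu\rangle\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $L_\lambda=P_\mu(L_\lambda)$. So $U_\mu(L_\lambda)$ is a connected normal unipotent subgroup of the reductive group $L_\lambda$, hence trivial, and $L_\lambda\le L_\mu$. If we only know that $L_\lambda\le P_\mu$, then Lemma~\ref{lem:conj}(i) lets us replace $\mu$ by a $U_\mu(K)(k)$-conjugate commuting with $\lambda$.

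(ii) Since $L_\lambda\le L_\mu$, this follows from (F1), applied to $U_\lambda$ and to $U_\mu$.

(iii) Let $C\sse Y(A_\lambda)\otimes\QQ$ be the cone on which $\Phi_\lambda^+$ is non-negative, and let $Z$ be the subspace on which $\Phi_\lambda$ vanishes. The pointed polyhedral cone $C/Z$ is generated by its extreme rays. As $\lambda\in C$ and $\langle\alpha,\lambda\rangle\neq0$, some extreme ray is spanned by a cocharacter $\nu\in C$ with $\langle\alpha,\nu\rangle\ne0$. Then $P_\nu$ contains $P_\lambda$ but not $G^\circ$. So it lies in a member of $\MS$, which by (i) and (ii) is $P_\mu$ for a cocharacter $\mu\in C\setminus Z$. If $\beta\in\Phi_\lambda$ vanishes on $\nu$, then the weight spaces of $\beta$ and $-\beta$ lie in $\Lie P_\nu\sse\Lie P_\mu$, so $\beta$ vanishes on $\mu$. Hence $\mu$ lies in the smallest face of $C$ containing $\nu$. Therefore $\mu\in\QQ_{>0}\nu+Z$ and $\langle\alpha,\mu\rangle\ne0$.
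\end{proof}

We note three consequences. First, if $P\le Q$ in $\PK$, then $R_u(Q)\le R_u(P)$. Second, if moreover $P$ is $H$-complemented, then so is $Q$. Third, for $\lambda,\mu\in Y(K)$,
\begin{equation}
\label{eq:levi}
P_\lambda=P_\mu\quad\Longrightarrow\quad L_\mu=L_{u\cdot\lambda}\text{ for some }u\in U_\lambda(K)(k).
\end{equation}
Indeed, Lemma~\ref{lem:conj}(i) gives $u$ such that $u\cdot\lambda$ commutes with $\mu$, and then Lemma~\ref{lem:above}(i) applies in both directions. Conjugation by $u$ identifies $\Phi_\lambda$ with $\Phi_\mu$. So the blocks of $P_\lambda$, and the members of $\PK$ involving them, do not depend on the choice of $\lambda$.

The next lemma is a form of descent to the centralizer of a torus. For reductive groups, compare \cite[Thm.~5.4]{BHMR}.

\begin{lem}
\label{lem:descent}
Let $\lambda\in Y(K)$ and let $S$ be a split torus of $K\cap L_\lambda$ centralizing $H$. If $P_\lambda$ is $H$-complemented, then $H\le L_{w\cdot\lambda}$ for some $w\in U_\lambda(K)(k)$ which centralizes $S$.
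\end{lem}

\begin{proof}
By \eqref{eq:levi} we have $H\le L_\mu$, where $\mu=u\cdot\lambda$ for some $u\in U_\lambda(K)(k)$. The group $M$ generated by $S$ and $\im\mu$ is a closed connected $k$-subgroup of $K$ \cite[Prop.~2.2]{Borel}, and it centralizes $H$. Since $S\le P_\mu(M)$, Lemma~\ref{lem:conj}(i) gives $v\in U_\mu(M)(k)$ with $S\le L_{v\cdot\mu}$. Put $w=vu\in U_\lambda(K)(k)$. Then $w\cdot\lambda\in Y(M)$, so $H\le L_{w\cdot\lambda}$. Also $w$ centralizes $S$, by Lemma~\ref{lem:conj}(ii).
\end{proof}

\begin{lem}
\label{lem:minimal}
Let $\lambda\in Y(K)$ with $H\le P_\lambda$. Then $P_\lambda$ is $H$-minimal if and only if every $\nu\in Y(K\cap L_\lambda)$ with $H\le P_\nu$ lies in $Y(A_\lambda)$. This condition depends only on $H$ and $L_\lambda$.
\end{lem}

\begin{proof}
Suppose that $P_\lambda$ is $H$-minimal, and let $\nu\in Y(K\cap L_\lambda)$ with $H\le P_\nu$. For large $n$, (F3) gives $H\le P_{n\lambda+\nu}\le P_\lambda$, so $P_{n\lambda+\nu}=P_\lambda$. By Lemma~\ref{lem:above}(i) and (F3), $L_\lambda\le L_{n\lambda+\nu}\le L_\nu$.

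Conversely, assume the condition and let $H\le P_\nu\le P_\lambda$ with $\nu\in Y(K)$. By Lemma~\ref{lem:conj}(i), some $U_\lambda(K)(k)$-conjugate of $\nu$ has image in $L_\lambda$. As $U_\lambda\le U_\nu$, we may replace $\nu$ by this conjugate without changing $P_\nu$. Then $\nu\in Y(A_\lambda)$, so $P_\lambda=U_\lambda L_\lambda\le U_\nu L_\nu=P_\nu$.
\end{proof}

Now we bound the number of blocks.

\begin{lem}
\label{lem:blocks}
Let $M=G^\circ$, or let $M=K^\circ$ if this group is semisimple. Then the number of blocks of any $P_\lambda\in\PK$ is at most the number of simple factors of $M$.
\end{lem}

\begin{proof}
Let $\Psi_1,\dots,\Psi_m$ be the blocks. Choose $\mu_i\in Y(A_\lambda)$ which agrees with a positive multiple of $\lambda$ on $\Psi_i$ and vanishes on the other blocks. Over $\bar k$, choose a maximal torus $T$ and a Borel subgroup $B$ of $M$ with $A_\lambda\le T\le B\le P_\lambda$. Each $\mu_i$ is dominant with respect to $B$, as $P_\lambda\le P_{\mu_i}$.

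On the cocharacters of $T$ consider the form $b(x,y)=\sum_\chi\langle\chi,x\rangle\langle\chi,y\rangle$, where $\chi$ runs over the weights of $T$ on $\Lie G$ with multiplicity. It is positive semidefinite and invariant under the Weyl group of $M$. In both cases its radical consists of the central cocharacters of $M$. The fundamental coweights of an irreducible root system have pairwise positive inner products. Hence $b(x,y)>0$ whenever $x$ and $y$ are dominant and act non-trivially on a common simple factor of $M$. By construction $b(\mu_i,\mu_i)>0$, and $b(\mu_i,\mu_j)=0$ for $i\ne j$. So the sets of simple factors on which the $\mu_i$ act non-trivially are non-empty and pairwise disjoint.
\end{proof}

Our last preliminary is combinatorial. It is related to the theorems of Crapo \cite{Crapo} and Zaslavsky \cite{Zas} which connect the irreducibility of a hyperplane arrangement with bounded regions in its affine sections. We give a direct proof.

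Let $\Phi$ be a finite set of non-zero linear forms on a finite-dimensional $\QQ$-vector space $E$, and define its blocks as in the introduction. Thus $\Theta\sse\Phi$ is a union of blocks precisely when $\spn\Theta\cap\spn(\Phi\setminus\Theta)=0$. Write $\Theta^\perp\sse E$ for the common kernel of the elements of $\Theta$. A \emph{region} of $\Theta$ is a non-empty subset $D$ of $E$ obtained by prescribing a strict sign for each element of $\Theta$. The corresponding weak inequalities define $\overline D$.

\begin{lem}
\label{lem:comb}
Let $\Theta\sse\Phi$ and let $D$ be a region of $\Theta$. Then there are a union of blocks $\Psi\supseteq\Theta$ and a region $D'\sse D$ of $\Psi$ such that $\overline{D'}\cap\Theta^\perp\sse\Psi^\perp$.
\end{lem}

\begin{proof}
We use induction on $|\Phi\setminus\Theta|$. If $\Theta$ is a union of blocks, take $\Psi=\Theta$ and $D'=D$. Otherwise there is a relation
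\[
0\neq\gamma=\beta_1+\dots+\beta_r\in\spn\Theta,
\]
in which each $\beta_i$ is a non-zero rational multiple of some $\alpha_i\in\Phi\setminus\Theta$. Choose such a relation with $r$ minimal. Then the $\beta_i$ are linearly independent. By minimality again, $\beta_1,\dots,\beta_{r-1}$ are independent modulo $\spn\Theta$, so their restrictions to $\Theta^\perp$ are independent.

Pick $x\in D$ with $\gamma(x)\ne0$. After negating the relation if necessary, we have $\gamma(x)>0$. Adding an element of $\Theta^\perp$ to $x$, we can arrange that $\beta_i(x)=\gamma(x)/r$ for all $i<r$, and hence also for $i=r$. Let $\Theta_1=\Theta\cup\{\alpha_1,\dots,\alpha_r\}$ and let $D_1\sse D$ be the region of $\Theta_1$ containing $x$. On $\overline{D_1}\cap\Theta^\perp$ the forms $\beta_i$ are non-negative and have sum zero. So $\overline{D_1}\cap\Theta^\perp\sse\Theta_1^\perp$.

Let $\Psi$ and $D'$ be given by the induction hypothesis for $\Theta_1$ and $D_1$. Then $\overline{D'}\cap\Theta^\perp\sse\overline{D'}\cap\Theta_1^\perp\sse\Psi^\perp$.
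\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:obstruction}}
\label{sec:proof}

For $P\in\PK$, let $s(P)$ be the largest dimension of a split torus of $K\cap P$ which centralizes $H$. Given such a torus $S$, Lemma~\ref{lem:conj}(i) allows us to write $P=P_\lambda$ with $\lambda\in Y(K)$ and $S\le L_\lambda$. We first determine the $H$-complemented members above a single $H$-minimal one.

\begin{lem}
\label{lem:local}
Let $\lambda\in Y(K)$ be such that $P_\lambda$ is $H$-minimal. Let $S$ be a split torus of $K\cap L_\lambda$ which centralizes $H$ and has dimension $s(P_\lambda)$. Then $S\le A_\lambda$. Put $\Theta=\{\alpha\in\Phi_\lambda\mid\alpha\text{ is trivial on }S\}$. For $\mu\in Y(A_\lambda)$ with $P_\lambda\le P_\mu$, the group $P_\mu$ is $H$-complemented if and only if $\mu\in\Theta^\perp$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:minimal}, applied to the cocharacters of $S$, gives $S\le A_\lambda$. Let $N=U_\lambda(C_G(S))$. This group is connected and normalized by $A_\lambda$, and the weights of $A_\lambda$ on its Lie algebra are the elements of $\Theta\cap\Phi_\lambda^+$. Since $S$ is central in $L_\lambda$,
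\begin{equation}
\label{eq:LN}
H\le C_{P_\lambda}(S)=NL_\lambda.
\end{equation}
If $\mu\in\Theta^\perp$, then $N\le L_\mu$ by (F1), and so $H\le L_\mu$.

Conversely, suppose that $P_\mu$ is $H$-complemented. Lemma~\ref{lem:descent} gives $w\in U_\mu(K)(k)$ which centralizes $S$ and satisfies $H\le L_{w\cdot\mu}$. Let $S'=S\cdot\im\mu\le A_\lambda$. The split torus $wS'w^{-1}=S\cdot\im(w\cdot\mu)$ centralizes $H$. It lies in $K\cap P_\lambda$, because $U_\mu\le U_\lambda$. Hence $\dim S'\le\dim S$. Thus $\im\mu\le S$, and $\mu\in\Theta^\perp$.
\end{proof}

The idea now is to maximize $s(P)$ over the $H$-minimal members of $\mathcal N(H)$. This forces a single set $\Theta$ to govern a whole family of $H$-minimal members, among which we then choose by means of Lemma~\ref{lem:comb}.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
(i) Any member of $\mathcal N(H)$ contains an $H$-minimal member of $\PK$, and the latter again lies in $\mathcal N(H)$. Among the $H$-minimal members which lie in $\mathcal N(H)$, choose $P$ with $s(P)$ as large as possible. Write $P=P_\lambda$, with $S$, $\Theta$ and $N$ as in Lemma~\ref{lem:local} and its proof. Put $A=A_\lambda$ and $E=Y(A)\otimes\QQ$. Taking $\mu=\lambda$ in Lemma~\ref{lem:local} shows that $\Theta\neq\emptyset$. Let $D\sse E$ be the region of $\Theta$ containing $\lambda$.

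\smallskip
\noindent\emph{Claim. If $\nu\in Y(A)\cap D$ and $L_\nu=L_\lambda$, then $P_\nu$ is $H$-minimal and $s(P_\nu)=\dim S$.}
\smallskip

The cocharacters $\nu$ and $\lambda$ have the same signs on $\Theta$, so $U_\nu(C_G(S))=N$ by (F1). Thus $H\le NL_\nu\le P_\nu$ by \eqref{eq:LN}, and $P_\nu$ is $H$-minimal by Lemma~\ref{lem:minimal}. Suppose that $P_\nu$ is $H$-complemented. By Lemma~\ref{lem:descent} there is $w\in K(k)\cap N$ with $H\le wL_\nu w^{-1}=L_{w\cdot\lambda}$. As $N\le P_\lambda$, this makes $P_\lambda$ $H$-complemented, a contradiction. So $P_\nu\in\mathcal N(H)$, and $s(P_\nu)\le\dim S$ by the choice of $P$. Equality holds because $S\le P_\nu$. This proves the claim.

Apply Lemma~\ref{lem:comb} to $\Theta\sse\Phi_\lambda$ and $D$, obtaining $\Psi\ne\emptyset$ and $D'$. Choose $\xi\in Y(A)\cap D'$ and put $\lambda'=n\xi+\lambda$ with $n$ large. Then $\lambda'\in D'$, and $L_{\lambda'}=L_\xi\cap L_\lambda=L_\lambda$ by (F3). By the claim, $P_{\lambda'}$ is $H$-minimal. We show that $\mathcal B(\lambda',\Psi)\sse\mathcal N(H)$.

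A member of $\mathcal B(\lambda',\Psi)$ has the form $P_\mu$ with $\mu\in Y(A)\cap\overline{D'}$ and $\mu\notin\Psi^\perp$. By the choice of $D'$, we have $\mu\notin\Theta^\perp$. Put $\nu=m\mu+\lambda'$ with $m$ large. Then $\nu\in D'\sse D$, while $L_\nu=L_\lambda$ and $P_\nu\le P_\mu$ by (F3). By the claim, $H\le P_\nu$ and Lemma~\ref{lem:local} applies to $\nu$ and $S$, with the same set $\Theta$. Hence $P_\mu$ contains $H$ and is not $H$-complemented.

(ii) Choose $\nu\in Y(A_\lambda)$ which agrees with a positive multiple of $\lambda$ on $\Psi$ and vanishes on $\Phi_\lambda\setminus\Psi$. Put $H=U_\nu L_\lambda$. This is a closed subgroup of $P_\lambda$, and $P_\lambda$ is $H$-minimal by Lemmas~\ref{lem:above}(i) and \ref{lem:minimal}. By Lemma~\ref{lem:above}(i) and (F1), the members of $\PK$ containing $H$ are the groups $P_\mu$ with $\mu\in Y(A_\lambda)$ non-negative on $\Psi\cap\Phi_\lambda^+$.

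Consider such a $\mu$. If it vanishes on $\Psi$, then $H\le L_\mu$. Otherwise $U_\mu(U_\nu)\ne1$, so $H$ meets $R_u(P_\mu)$ non-trivially and lies in no R-Levi subgroup of $P_\mu$. Therefore $\mathcal N(H)=\mathcal B(\lambda,\Psi)$. Finally, for large $n$ we have $H\le P_{n\mu+\lambda}\le P_\mu$ and $L_{n\mu+\lambda}=L_\lambda$. This gives the assertion about the $H$-minimal members.
\end{proof}

In the proof of Theorem~\ref{thm:main}, reductivity of $K$ enters only through the following lemma. It is essentially known (cf.\ \cite[Prop.~3.17]{BMRT} and \cite[Prop.~5.5]{ABGLR}), and we include a short proof.

\begin{lem}
\label{lem:JH}
Suppose that $K$ is reductive.
\begin{enumerate}
\item The groups $L_\mu$, for $\mu\in Y(K)$ such that $P_\mu$ is $H$-minimal, are all $K(k)$-conjugate.
\item If one $H$-minimal member of $\PK$ is $H$-complemented, then $\mathcal N(H)=\emptyset$.
\end{enumerate}
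\end{lem}

\begin{proof}
Let $\mu,\nu\in Y(K)$, where $P_\mu$ is $H$-minimal and $H\le P_\nu$. The parabolic $k$-subgroups $P_\mu(K^\circ)$ and $P_\nu(K^\circ)$ of $K^\circ$ contain a common maximal split torus $T$ of $K$ \cite[Prop.~20.7]{Borel}. By Lemma~\ref{lem:conj}(i) and the maximality of $T$, we may assume that $\nu\in Y(T)$, and there is $u\in U_\mu(K)(k)$ with $u\cdot\mu\in Y(T)$. Lemma~\ref{lem:minimal} gives $L_{u\cdot\mu}\le L_\nu$. If $P_\nu$ is $H$-minimal too, then it also gives the reverse inclusion. Together with \eqref{eq:levi}, this proves (i).

For (ii), we may take $\mu$ with $H\le L_\mu$. Then $uHu^{-1}\le L_\nu$. The group $M=TU_\mu(K)$ is connected and solvable, so multiplication $P_\nu(M)\times U_{-\nu}(M)\to M$ is a $k$-isomorphism of varieties \cite[Prop.~2.1.12]{CGP}. Write $u^{-1}=pv$ accordingly. Then
\[
p^{-1}Hp=v(uHu^{-1})v^{-1}\le P_\nu\cap P_{-\nu}=L_\nu .
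\]
So $H\le L_{p\cdot\nu}$ with $p\in P_\nu(K)(k)$, and $P_\nu$ is $H$-complemented.
\end{proof}

\begin{rem}
The common torus in this proof also justifies the description by opposites in the introduction. Let $K$ be reductive and let $P,Q\in\PK$ be opposite, so that $P\cap Q$ is an R-Levi subgroup of both. We can write $P=P_\lambda$ with $\lambda\in Y(K)$ and $\im\lambda\le Q$. The reductive group $P\cap Q$ then lies in $L_\lambda$, as in Lemma~\ref{lem:above}(i). So $P$ is $H$-complemented if $H\le P\cap Q$. Conversely, if $H\le L_\mu$, then $P_{-\mu}$ is an opposite of $P_\mu$ containing $H$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i) $\Rightarrow$ (ii) is trivial, and (ii) $\Rightarrow$ (iii) follows from Lemma~\ref{lem:above}(iii). Suppose that (i) fails. Take $\lambda$ and $\Psi$ as in Theorem~\ref{thm:obstruction}(i), and let $\Psi_1\sse\Psi$ be a block. By Lemma~\ref{lem:above}(i) and (ii), every member of $\PK$ which contains $P_\lambda$ and involves $\Psi_1$ belongs to $\mathcal B(\lambda,\Psi)\sse\mathcal N(H)$. So (iii) fails.

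Since $G\in\PK$, there is an $H$-minimal member, and so (ii) implies (iv). Assume that (iv) holds for $P$, and apply Lemma~\ref{lem:local} to $P$. In view of Lemma~\ref{lem:above}(iii), the set $\Theta$ is empty, so $P$ itself is $H$-complemented. Now if $\mu\in Y(K)$ and $H\le L_\mu$, then Lemmas~\ref{lem:above}(i) and \ref{lem:minimal} show that $P_\mu$ is $H$-minimal if and only if $H$ is relatively $L_\mu$-irreducible with respect to $K\cap L_\mu$. Thus (v) says precisely that some $H$-minimal member is $H$-complemented. Hence (iv) implies (v). If $K$ is reductive, then (v) implies (i) by Lemma~\ref{lem:JH}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
If $G^\circ\le P$, then $P$ has no blocks. Otherwise it has exactly one, by Lemma~\ref{lem:blocks}, and every member of $\MS$ containing $P$ involves this block. So the stated condition is condition (iii) of Theorem~\ref{thm:main}.
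\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
In (i), sufficiency follows from Theorem~\ref{thm:obstruction}(i). Necessity follows from Theorem~\ref{thm:obstruction}(ii), since by \eqref{eq:levi} the subgroup given there has type $\mathcal L$ whenever $L_\lambda\in\mathcal L$.

In (ii), sufficiency is part of Theorem~\ref{thm:main}. For necessity, let $Q\in\MS$ and take $H=Q$. Then $Q$ is not $H$-complemented, as $R_u(Q)\ne1$. Every other $P_\mu\in\PK$ containing $H$ contains $G^\circ$, and so equals $L_\mu$. Thus $\mathcal N(H)=\{Q\}$, and every test set contains $Q$.

Finally, if $\mu\in Y(K)$ and $G^\circ\le P_\mu$, then $\mu$ is central in both $G^\circ$ and $K^\circ$. If one of these groups is semisimple, it follows that $\mu=0$ and $P_\mu=G$. In that case $\MS=\MK$.
\end{proof}

\begin{exmp}
\label{ex:GL3}
Let $G=K=\GL_3\rtimes\langle\sigma\rangle$, where $\sigma$ is the inverse-transpose automorphism. Let $H$ be the stabilizer in $G^\circ=\GL_3$ of a line in $k^3$. The elements of $G\setminus G^\circ$ interchange the two classes of maximal parabolic subgroups of $G^\circ$, so $N_G(H)=H$. It follows that $H\in\PK$, so $H$ is not $G$-completely reducible. It also follows that the only closed subgroups containing $H$ are $H$, $G^\circ$ and $G$.

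The scalar cocharacter $\zeta$ is inverted by $\sigma$, so $P_\zeta=L_\zeta=G^\circ$. Hence $G^\circ$ is the only member of $\MK$ containing $H$. It is $H$-complemented, and is opposite to itself. Thus $H$ satisfies condition (ii) of Theorem~\ref{thm:old} but not condition (i). Here $H\in\MS\setminus\MK$.
\end{exmp}

\section{The case \texorpdfstring{$G=\GL(V)$}{G = GL(V)}}
\label{sec:GL}

In this section $V$ is a finite-dimensional $k$-vector space of dimension at least $2$, $G=\GL(V)$, and $H$-stability of subspaces refers to their extensions to $\bar k$. Corollary~\ref{cor:simple} now applies to every $K$. The group $P_\lambda$ is the stabilizer of the flag formed by the subspaces $\bigoplus_{i\ge a}V_i$, where the $V_i$ are the weight spaces of $\lambda$, and $L_\lambda=\prod_i\GL(V_i)$.

Suppose that $K$ is $\SP(V)$ or $\SO(V)$, for a non-degenerate alternating or quadratic form. Let $\mathcal I$ be the poset of totally isotropic (resp.\ totally singular) subspaces $U$ such that $H$ stabilizes both $U$ and $U^\perp$. The criterion in \cite[Cor.~1.7]{ABGLR} involves all of $\mathcal I$. We show that any one level of this poset is enough: for instance its maximal elements, or its minimal non-zero elements.

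\begin{cor}
\label{cor:classical}
All maximal chains $0\subset U_1\subset\dots\subset U_r$ in $\mathcal I$ have the same length $r$. Fix $j$ with $1\le j\le r$. The following are equivalent:
\begin{enumerate}
\item $H$ is relatively $\GL(V)$-completely reducible with respect to $K$.
\item For each $U\in\mathcal I$ of height $j$ there is $W\in\mathcal I$ with $V=U\oplus W^\perp=W\oplus U^\perp$.
\end{enumerate}
\end{cor}

\begin{proof}
The members of $\PK$ containing $H$ are the stabilizers of the flags
\[
0\subset U_1\subset\dots\subset U_m\sse U_m^\perp\subset\dots\subset U_1^\perp\subset V
\]
with $m\ge0$ and all $U_i\in\mathcal I$. If $P_\lambda$ is such a stabilizer, then $\dim A_\lambda=m$. The $H$-minimal members correspond to the maximal chains of $\mathcal I$, so the first assertion follows from Lemma~\ref{lem:JH}(i).

For $0\ne U\in\mathcal I$, let $Q_U\in\MK$ be the stabilizer of $U\sse U^\perp$. Given $W$ as in (ii), the cocharacter with weights $1,0,-1$ on $U$, $U^\perp\cap W^\perp$ and $W$ lies in $Y(K)$, centralizes $H$ and defines $Q_U$. Conversely, if $Q_U=P_\mu$ and $H\le L_\mu$ with $\mu\in Y(K)$, then the lowest weight space of $\mu$ is such a $W$. So (ii) says that $Q_U$ is $H$-complemented for all $U$ of height $j$. Each maximal chain has a term of height $j$, and Corollary~\ref{cor:simple} finishes the proof.
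\end{proof}

\begin{exmp}
Let $k$ be algebraically closed and let $K$ be of type $G_2$, acting on a $7$-dimensional space $V$ as in \cite[App.~A]{ABGLR}. As shown there, a non-trivial flag defined by a cocharacter of $K$ has dimension type $\{2,5\}$ or $\{1,3,4,6\}$, or is complete. The complete flags correspond to the Borel subgroups of $K$, and each refines one flag of either of the other two types. The criterion in \cite[Thm.~A.1]{ABGLR} consists of two conditions, one for each of these two types.

Suppose that $H$ stabilizes at least one of these flags of type $\{2,5\}$. By Lemma~\ref{lem:JH}(i), the $H$-minimal members of $\PK$ are either all of type $\{2,5\}$ or all stabilizers of complete flags. In both cases Corollary~\ref{cor:simple} shows that the condition for type $\{2,5\}$ suffices on its own. The same argument applies to the type $\{1,3,4,6\}$. So each of the two conditions implies the other, unless it holds vacuously.
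\end{exmp}

The next example shows that conditions (iv) and (v) of Theorem~\ref{thm:main} need a hypothesis on $K$.

\begin{exmp}
\label{ex:nonred}
Let $V=X\otimes X'$, where $X$ and $X'$ have bases $e_1,e_2$ and $f_1,f_2$. Let $H=\GL(X)\otimes1$ and let $K$ be the stabilizer of $\langle e_1\otimes f_1,e_2\otimes f_2\rangle$. Every parabolic $k$-subgroup of $G$ shares a split maximal torus with $K$, and so belongs to $\PK$. The centralizer of $H$ in $K$ consists of the maps $1\otimes g$ with $g$ diagonal. Hence the stabilizer of $X\otimes f_1$ is $H$-minimal and $H$-complemented, so that (iv) and (v) hold. But the stabilizer of $X\otimes(f_1+f_2)$ is not $H$-complemented, so (i) fails.
\end{exmp}

\section{Spherical buildings}
\label{sec:buildings}

We now carry the argument of Section~\ref{sec:proof} over to a non-empty convex subset $\Sigma$ of a spherical building. Convexity means that $\Sigma$ contains the geodesic between any two of its points which are not opposite. Great spheres in $\Sigma$ take over the role of the tori centralizing $H$.

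View each apartment $A$ as the unit sphere of a Euclidean space, and let $C_A$ be the cone over $A\cap\Sigma$. This is a convex cone, and $F_A=C_A\cap(-C_A)$ is a linear subspace. Let $d=\dim\Sigma+1$ be the largest dimension of any $C_A$. Call a closed chamber $c$ \emph{full} if $\dim(c\cap\Sigma)=\dim\Sigma$, and call a point of $\Sigma$ \emph{complemented} if it has an opposite in $\Sigma$.

If $\dim C_A=d$, then each $z\in A\cap\Sigma$ lies in a full chamber of $A$. This is because every neighbourhood of $z$ in $C_A$ has dimension $d$, and the finitely many closed chambers of $A$ through $z$ cover a neighbourhood of $z$ in $A$. Note also that a full chamber of $A$ meets the relative interior of $C_A$.

The following construction is familiar from proofs of Serre's vertex criterion, cf.\ \cite[Prop.~2.4]{Kramer}.

\begin{lem}
\label{lem:turn}
Let $z\in A\cap\Sigma$ be complemented. Then there are an apartment $A'$ and an isometry $\phi\colon A\to A'$, fixing every closed chamber of $A$ through $z$ pointwise, whose linear extension satisfies $\phi(C_A+\RR z)\sse C_{A'}$.
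\end{lem}

\begin{proof}
Let $z'\in\Sigma$ be opposite to $z$, and let $\tau$ and $\tau'$ be the smallest simplices containing $z$ and $z'$. Choose chambers $c_1,c_2$ of $A$ which contain $\tau$ and are opposite in the residue of $\tau$. Put $c'=\proj_{\tau'}c_2$. By \cite[3.28, 3.29]{Tits}, we have $\proj_\tau c'=c_2$, and $c'$ is opposite to $c_1$. So the apartment $A'$ containing $c_1$ and $c'$ contains $z'$ and $c_2$. It then contains all chambers of $A$ through $z$, since these lie on minimal galleries from $c_1$ to $c_2$.

Let $\phi\colon A\to A'$ be the isomorphism fixing $A\cap A'$. Both $\phi(z)=z$ and $\phi(-z)=z'$ lie in $C_{A'}$. For $v\in C_A$ and large $n$, the vector $nz+v\in C_A$ lies in the cone over a chamber through $z$, so $\phi(nz+v)\in C_{A'}$. As $C_{A'}$ is a convex cone, it contains $\phi(v+tz)$ for all $t\in\RR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:building}]
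Suppose that $\Sigma$ is not completely reducible. Call an apartment $A$ \emph{bad} if $\dim C_A=d$ and some point of $A\cap\Sigma$ is not complemented. Bad apartments exist, since any point lies in a common apartment with a given full chamber.

We first show that if $A$ is bad, then no point of $A$ in the relative interior of $C_A$ is complemented. Suppose that such a point $z$ is complemented. Then $C_A+\RR z=\spn C_A$. By Lemma~\ref{lem:turn}, every point of $A\cap\Sigma$ which shares a closed chamber of $A$ with $z$ is therefore complemented. Let $x\in A\cap\Sigma$ be a point which is not complemented; in particular $x\ne-z$. Choose points $z=z_0,z_1,\dots,z_m=x$ in order along the geodesic from $z$ to $x$, such that consecutive points share a closed chamber of $A$. All of them except possibly $x$ lie in the relative interior of $C_A$. By induction every $z_i$ is complemented, which is a contradiction.

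Now choose a bad apartment $A$ with $\dim F_A$ maximal. We claim that every complemented point $z\in A\cap\Sigma$ lies in $F_A$. Take $A'$ and $\phi$ from Lemma~\ref{lem:turn}. Then $A'$ contains a full chamber of $A$ through $z$. By the previous paragraph, this chamber contains a point of $\Sigma$ which is not complemented. So $A'$ is bad. Since $\phi(F_A+\RR z)\sse F_{A'}$, maximality gives $z\in F_A$.

As $A$ is bad, there is a vector in $C_A\setminus F_A$. Subtracting its orthogonal projection to $F_A$ and rescaling, we obtain a point $y\in A\cap\Sigma$ orthogonal to $F_A$. Let $c$ be a full chamber of $A$ containing $y$. The building is irreducible, so any two points of $c$ have positive inner product. Hence $c$ is disjoint from $F_A$, and so contains no complemented point. This contradicts the hypothesis.

For the last assertion, note that if $\Sigma$ is a subcomplex, then every full chamber contains a simplex of $\Sigma$ of maximal dimension.
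\end{proof}

\begin{rem}
If $\Sigma$ lies in a ball of radius $\pi/2$ about one of its points $y$, then all complemented points have distance exactly $\pi/2$ from $y$, and the conclusion of Theorem~\ref{thm:building} is easy. Ramos-Cuevas \cite{RC} proved the existence of such a ball for several classes of convex subcomplexes which are not subbuildings, including all those in buildings of type $A_n$. The proof above needs no such bound.
\end{rem}

\end{document}
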